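\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Remark}{Remark}
\newtheorem*{AssR}{Assumption R}
\newtheorem*{AssI}{Assumption I}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\hF}{\hat{\mathcal{F}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Dynamic Functional Principal Components:\\ Universal Consistency and Minimax Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
H\"ormann, Kidzi\'nski and Hallin proved that empirical dynamic functional principal component scores converge in probability along some sequence of truncation lags. They assumed summable autocovariances, a consistent spectral estimator and two identifiability conditions. We prove mean-square consistency for every ergodic, purely non-deterministic functional time series with finite variance whose scores are uniquely defined. No higher moment and no rate of decay of dependence is needed. Every bandwidth $q\to\infty$ with $q=o(n)$ and every filter length $L\to\infty$ may be used, and both may depend on the data. We then show that ergodicity alone is not enough: any estimator with this consistency property fails for some ergodic white noise taking four values. Finally, we find the minimax mean squared error of the scores. For a spectral density of smoothness $\beta$, it is of order $n^{-2\beta/(2\beta+1)}$ if the eigenvalues are separated, and of order $n^{-\beta/(k(2\beta+1))}$ if they may meet with order of contact $k$.
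\end{abstract}

\noindent\textbf{Keywords.} Dimension reduction, ergodic processes, functional time series, minimax rates, spectral density operator, universal consistency.

\section{Introduction}\label{se:intro}

Many data sets consist of curves recorded one after another, and their analysis usually begins by replacing each curve with a few numbers. For serially dependent curves, the best linear way to do this is the frequency-domain method of Brillinger~\cite{Br}. It was carried over to function spaces by H\"ormann, Kidzi\'nski and Hallin~\cite{HKH} and by Panaretos and Tavakoli~\cite{PTb}. The eigenfunctions of the spectral density operator define filters, and the filtered series are the \emph{dynamic functional principal component} (dynamic FPC) scores.

Since the filters are unknown, the method rests on the consistency of the estimated scores. This is Theorem~3 of~\cite{HKH}. Its hypotheses are summability of the autocovariances and three further conditions: the spectral estimator is consistent in integrated mean square (B.1), each eigenvalue gap has finitely many zeros (B.2), and the eigenfunction is almost nowhere orthogonal to a reference curve (B.3). For B.1, the authors offer $L^4$-$m$-approximability~\cite{HK} together with a bandwidth $q$ such that $q^3=o(n)$. The conclusion is convergence in probability for \emph{some} sequence of truncation lags $L\to\infty$. That sequence depends on the unknown law, and no rate is given for the scores.

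Spectral estimation for functional data has been studied under cumulant conditions by Panaretos and Tavakoli~\cite{PTa}, under summable fourth-order dependence coefficients by van Delft~\cite{vD}, and from a minimax viewpoint by Kartsioukas et al.~\cite{KSH}. Kuenzer et al.~\cite{KHK} extend dynamic FPCs to spatial grids. All these results quantify the strength of dependence. For static principal components nothing of the kind is needed, because the ergodic theorem gives consistency as soon as the variance is finite. It is natural to ask whether the same is true of dynamic FPCs.

We answer this question and determine the optimal rate. The answer is positive for all ergodic processes whose conditional mean given the remote past vanishes, over the whole usual range of tuning parameters (Theorems~\ref{th:spec} and~\ref{th:main}). It is negative for general ergodic processes, whatever estimator is used (Theorem~\ref{th:erg}). Under smoothness conditions, an explicit version of the estimator attains the minimax rate, also when eigenvalues cross (Theorem~\ref{th:rate}).

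Section~\ref{se:ill} gives two examples. Section~\ref{se:main} contains the definitions and results, and Section~\ref{se:concl} concludes. The proofs are in Appendices~\ref{app:A} and~\ref{app:B}, with auxiliary facts in Appendix~\ref{app:C}.

Two papers are particularly close to ours. Li, Qiao, Wu and Dette~\cite{LQWD} give upper bounds for estimated dynamic filters and scores. They allow a growing number of series, which we do not. They assume more than four moments, polynomially decaying dependence and differentiable eigenfunctions. Our rates need four moments, allow eigenfunctions with jumps, and are matched by lower bounds; we know of no earlier lower bound for the scores. Cerovecki and H\"ormann~\cite{CH}, extending Peligrad and Wu~\cite{PW}, show that purely non-deterministic processes have a spectral density operator and asymptotically normal Fourier transforms. Our dependence condition is a slightly more general form of theirs. What we add is that it also suffices for estimation.

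\section{Illustration of the results}\label{se:ill}

\emph{Long memory and heavy tails:} Let $X_t=\sum_{j\in\mathbb Z}\Psi_j(\varepsilon_{t-j})$, where the $\varepsilon_t$ are centered i.i.d.\ curves with finite variance and the operator norms of the $\Psi_j$ are square summable. The fourth moment may be infinite and the spectral density unbounded, so the results just cited on estimation do not apply. Theorem~\ref{th:main} shows that the scores, when uniquely defined, are estimated consistently with the same tuning as for independent data, for example $q=L=\sqrt n$.

\bigskip\noindent
\emph{Crossing eigenvalues:} Let $X_t=\xi_te_1+\zeta_te_2$, where $e_1,e_2$ are orthonormal and $(\xi_t)$, $(\zeta_t)$ are independent AR(1) series with coefficients $1/2$ and $-1/2$ and standard normal innovations. Their spectral densities $(2\pi)^{-1}(5/4\mp\cos\theta)^{-1}$ cross at $\theta=\pm\pi/2$, and there the leading eigenfunction jumps between $e_1$ and $e_2$. This is the case $k=1$ of Theorem~\ref{th:rate}. Over a class that permits such crossings, the minimax rate is the square root of the usual nonparametric one.

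\section{Methodology and main results}\label{se:main}

\subsection{Notation and setup}

Let $H$ be the complexification of a real separable Hilbert space, such as $L^2([0,1])$. We put $(x\otimes y)z=\ip zy x$ and write $\|\cdot\|_\cL$, $\|\cdot\|_\cS$ and $\|\cdot\|_\cT$ for the operator, Hilbert--Schmidt and trace norms. Functions of the frequency $\theta$ are $2\pi$-periodic, and an unmarked $\int$ means $\int_{-\pi}^{\pi}\cdots\,d\theta$. The Fourier coefficients of $g$ are $g_\ell=(2\pi)^{-1}\int g(\theta)e^{-\ii\ell\theta}$.

Throughout, $(X_t\colon t\in\mathbb Z)$ is a real, strictly stationary process in $H$ with $EX_0=0$ and $E\|X_0\|^2<\infty$. We observe $X_1,\dots,X_n$. The following assumption says that the process is ergodic and purely non-deterministic, or \emph{regular}.

\begin{AssR}
We have $X_t=X_0\circ T^t$ for an invertible, ergodic, measure-preserving map $T$. There is an increasing filtration $\G_t=T^{-t}\G_0$ such that $X_0$ is measurable with respect to $\sigma(\bigcup_t\G_t)$ and $E[X_0\mid\bigcap_t\G_t]=0$.
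\end{AssR}

By Kolmogorov's zero--one law, this holds for every one- or two-sided function $X_t=f(\varepsilon_{t+j}\colon j\in\mathbb Z)$ of an i.i.d.\ sequence. It also holds for ergodic martingale differences, and for $\alpha$-mixing processes with any mixing rate.

A \emph{window} is a compactly supported function $w(x)=\int_{\mathbb R}e^{\ii xu}W(u)\,du$ with $w(0)=1$, where $W$ is real, even and integrable. For $r>0$ define
\[
W_rg(\theta)=\int_{\mathbb R}W(u)\,g(\theta+u/r)\,du=\sum_{\ell}w(\ell/r)g_\ell e^{\ii\ell\theta},\qquad W_\infty g=g.
\]
For Banach-space-valued $g\in L^p$, $1\le p<\infty$, continuity of translations gives $W_rg\to g$ in $L^p$ as $r\to\infty$. For the Bartlett window $(1-|x|)_+$, the function $W$ is a probability density, and we write $K_r$ for $W_r$. The flat-top \emph{trapezoidal window}~\cite{PR} corresponds to $W_r=2K_{2r}-K_r$. It equals one on $[-1,1]$.

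\subsection{The spectral density operator}

A \emph{spectral density} is a family of non-negative operators $\F_\theta$ with $\int\tr\F_\theta<\infty$ and $C_h:=EX_h\otimes X_0=\int\F_\theta e^{\ii h\theta}$ for all $h$. With $d_n(\theta)=\sum_{t=1}^nX_te^{-\ii t\theta}$, the periodogram is
\[
I_n(\theta)=\frac{d_n(\theta)\otimes d_n(\theta)}{2\pi n}=\frac1{2\pi}\sum_{|h|<n}\hat C_he^{-\ii h\theta},
\]
where $\hat C_h=n^{-1}\sum_{t=1}^{n-h}X_{t+h}\otimes X_t$ and $\hat C_{-h}=\hat C_h^*$ for $h\ge0$. Note that $EI_n=K_n\F$. We use the lag-window estimator
\[
\hF_\theta=W_qI_n(\theta)=\frac1{2\pi}\sum_{|h|<n}w(h/q)\hat C_he^{-\ii h\theta}.
\]
The bandwidth $q=q_n$ may be a function of the sample.

\begin{Theorem}[Consistency of the spectral estimator]\label{th:spec}
Under Assumption~R, the process has a spectral density. If $q\to\infty$ and $q/n\to0$ in probability, then, for every window,
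\[
E\int\|\hF_\theta-\F_\theta\|_\cT\longrightarrow0 .
\]
\end{Theorem}

The existence statement is known for adapted processes~\cite{CH}. Our proof combines a martingale approximation in the tradition of Gordin~\cite{Go} with a density argument of the kind used in the $L^1$ theory of density estimation~\cite{De}.

\subsection{Dynamic FPCs}

Let $\lambda_1(\theta)\ge\lambda_2(\theta)\ge\cdots$ be the eigenvalues of $\F_\theta$, with $\lambda_0=\infty$ and $\lambda_j=0$ for $j>\dim H$. Fix $m\le\dim H$ and a real unit vector $v$. As in~\cite{HKH}, let $\varphi_m(\theta)$ be a unit eigenvector for $\lambda_m(\theta)$ such that $\ip{\varphi_m(\theta)}v\in[0,\infty)$, and denote its Fourier coefficients by $\phi_{m\ell}$. Eigenvectors are always chosen measurably.

For a non-negative operator function $G$ and a bounded $H$-valued function $g$, define the seminorm $|g|_G$ by $|g|_G^2=\int\ip{G(\theta)g(\theta)}{g(\theta)}$. If $g$ is a trigonometric polynomial, then $Y_t(g)=\sum_\ell\ip{X_{t-\ell}}{g_\ell}$ satisfies
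\begin{equation}\label{e:iso}
E|Y_t(g)|^2=|g|_\F^2 .
\end{equation}
For bounded $g$, dominated convergence gives $|K_rg-g|_\F\to0$. Hence $Y_t(g):=\lim_{r\to\infty}Y_t(K_rg)$ exists in mean square and satisfies~\eqref{e:iso}.

\begin{Definition}
The $m$-th dynamic FPC score is $Y_{mt}=Y_t(\varphi_m)$.
\end{Definition}

If $\|\F_\theta\|_\cL$ is bounded, the series $\sum_\ell\ip{X_{t-\ell}}{\phi_{m\ell}}$ converges to $Y_{mt}$, so this extends the definition in~\cite{HKH}. We measure how well $\varphi_m(\theta)$ is identified by
\[
\kappa(\theta)=\min\{\lambda_{m-1}(\theta)-\lambda_m(\theta),\,\lambda_m(\theta)-\lambda_{m+1}(\theta)\}\cdot\ip{\varphi_m(\theta)}v .
\]

\begin{AssI}
For almost every $\theta$ with $\lambda_m(\theta)>0$, we have $\kappa(\theta)>0$.
\end{AssI}

This is implied by B.2 and B.3. The next proposition shows that it cannot be weakened, and that the choice of $v$ is no real restriction.

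\begin{Proposition}[Identifiability]\label{pr:id}
(a) Assumption~I holds if and only if all permitted choices of $\varphi_m$ give the same score.

(b) Suppose that $\lambda_m(\theta)$ is simple almost everywhere on $\{\lambda_m>0\}$. Let $(e_j)$ be a real orthonormal basis of $H$. Then Assumption~I holds with $v$ proportional to $\sum_js^je_j$ for all but countably many $s\in(0,1)$.
\end{Proposition}

\subsection{Estimation and asymptotics}

Let $\hat\varphi_m(\theta)$ be a unit eigenvector for the $m$-th largest eigenvalue of $\hF_\theta$, with $\ip{\hat\varphi_m(\theta)}v\in[0,\infty)$ and Fourier coefficients $\hat\phi_{m\ell}$. Given a filter length $L=L_n\in(0,\infty]$, which may depend on the sample, set
\begin{equation}\label{e:est}
\hat Y_{mt}=\sum_{s=1}^nw\Big(\frac{t-s}L\Big)\ip{X_s}{\hat\phi_{m,t-s}},\qquad
R_n=\frac1n\sum_{t=1}^nE|\hat Y_{mt}-Y_{mt}|^2 .
\end{equation}
This is the estimator of~\cite{HKH} with a window in place of the sharp cut-off, to which we return in Corollary~\ref{co:sharp}. The value $L=\infty$ means no truncation. The filter is estimated from the same observations to which it is applied.

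To estimate the score at one given time $t$, we also use an averaged version. Put $N=\min(t,n+1-t)$. The sample contains $N$ stretches of $N$ consecutive observations that include $X_t$. Apply the procedure for sample size $N$ to each stretch, and let $\bar Y_{mt}$ be the mean of the $N$ resulting estimates of $Y_{mt}$.

\begin{Theorem}[Universal consistency]\label{th:main}
Let Assumptions~R and~I hold, and suppose that $q\to\infty$, $q/n\to0$ and $L\to\infty$ in probability. Then, for every window,

(a) $R_n\to0$;

(b) $E|\bar Y_{mt}-Y_{mt}|^2\le R_{\min(t,n+1-t)}$ for $1\le t\le n$. In particular, $\bar Y_{mt}-Y_{mt}\to0$ in mean square whenever $t\to\infty$ and $n-t\to\infty$.
\end{Theorem}

Let $\hat Y^\sharp_{mt}$ be defined by~\eqref{e:est} with $w((t-s)/L)$ replaced by $1\{|t-s|\le L\}$.

\begin{Corollary}[Sharp truncation]\label{co:sharp}
In the setting of Theorem~\ref{th:main}, suppose that $\|\F_\theta\|_\cL$ is bounded and that $\lambda_m>0$ almost everywhere.

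(a) If $L\to\infty$ slowly enough, then $\max_{L<t\le n-L}E|\hat Y^\sharp_{mt}-Y_{mt}|\to0$.

(b) If $(X_t)$ is $L^4$-$m$-approximable, then Theorem~\ref{th:main} holds for $\hat Y^\sharp_{mt}$ with every $L\to\infty$.
\end{Corollary}

The proof of part (a) needs only weak stationarity, and uses Assumption~R only to know that $\|\hF_\theta-\F_\theta\|_\cL\to0$ in measure. It therefore applies to any estimator satisfying B.1, and recovers Theorem~3 of~\cite{HKH}.

\begin{Remark}
Optimal dimension reduction does not require Assumption~I. Let $\Pi_\theta$ and $\hat\Pi_\theta$ project onto $p$ leading eigenvectors of $\F_\theta$ and $\hF_\theta$. On an independent copy of the process, the mean squared reconstruction error of the filter $\hat\Pi$ exceeds the optimum $\sum_{j>p}\int\lambda_j$ by
\[
\int\tr\big((\Pi-\hat\Pi)\F\big)\le\int\tr\big((\Pi-\hat\Pi)(\F-\hF)\big)\le\int\|\hF-\F\|_\cT .
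\]
By Theorem~\ref{th:spec}, this tends to zero in mean, uniformly in $p$.
\end{Remark}

\subsection{General ergodic processes}

Without regularity, a suitable tuning sequence still exists for each process. But no rule, data-driven or not, can work for all of them.

\begin{Theorem}[Ergodicity is not sufficient]\label{th:erg}
(a) Let $(X_t)$ be ergodic, have a spectral density and satisfy Assumption~I. With the Bartlett window, $R_n\to0$ if $q=L\to\infty$ slowly enough.

(b) Let $\dim H\ge2$ and $m=1$. Let $t_n\in\{1,\dots,n\}$ be deterministic, or uniformly distributed and independent of the process. Let $\tilde Y_{nt}$ be any measurable functions of $X_1,\dots,X_n$ such that $\tilde Y_{nt_n}-Y_{1t_n}\to0$ in probability for every bounded process satisfying Assumptions~R and~I. Then this convergence fails for some ergodic white noise that takes four values and for which $\kappa$ is a positive constant.
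\end{Theorem}

The case of uniform $t_n$ shows that no estimator has $R_n\to0$ for all the processes in part (a). Part (b) is a spectral counterpart of the theorem of Adams and Nobel~\cite{AN} on marginal densities of ergodic processes. We prove it by a category argument.

\subsection{Optimal rates}

Let $\beta>0$, $k\in\{0,1,2,\dots\}$ and $M\ge1$. We denote by $\mathcal P(\beta,k,M)$ the class of processes with a spectral density that satisfy the following conditions.
\begin{itemize}
\item[(C1)] In operator norm, $\F$ and its first $r=\lceil\beta\rceil-1$ derivatives are bounded by $M$, and $\F^{(r)}$ is $(\beta-r)$-H\"older with constant $M$.
\item[(C2)] For every finitely supported complex array $(a_{st})$,
\[
E\Big\|\sum_{s,t}a_{st}(X_s\otimes X_t-C_{s-t})\Big\|_\cL^2\le M\sum_{s,t}|a_{st}|^2 .
\]
\item[(C3)] If $k=0$, then $\kappa(\theta)\ge1/M$ for all $\theta$. If $k\ge1$, then $\Leb\{\theta\in[-\pi,\pi]\colon\kappa(\theta)\le x\}\le Mx^{1/k}$ for all $x>0$.
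\end{itemize}
Condition (C3) quantifies B.2 and B.3, and allows $\kappa$ to have finitely many zeros of order at most $k$. It plays the role of the margin condition in classification~\cite{AT}. Condition (C2) follows from summability of the dependence coefficients of Wu~\cite{Wu}. The argument is of the type used in~\cite{LW}, and we include it for completeness.

\begin{Proposition}\label{pr:quad}
Let $X_t=f(\varepsilon_t,\varepsilon_{t-1},\dots)$ with i.i.d.\ $\varepsilon_t$. Let $X_t^{[i]}$ be obtained by replacing $\varepsilon_i$ with an independent copy, and put $\vartheta_j=(E\|X_j-X_j^{[0]}\|^4)^{1/4}$. If $\Theta=\sum_j\vartheta_j<\infty$, then (C2) holds with $M$ a constant multiple of $\Theta^4$. This applies to every $L^4$-$m$-approximable process.
\end{Proposition}

Put $\epsilon_n=n^{-\beta/(2\beta+1)}$. Let $\gamma=2$ if $k=0$, and $\gamma=1/k$ if $k\ge1$.

\begin{Theorem}[Minimax rates]\label{th:rate}
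(a) With the trapezoidal window, $q=\lceil n^{1/(2\beta+1)}\rceil$ and $L=\lceil n\epsilon_n^\gamma\rceil$,
\[
\sup_{\mathcal P(\beta,k,M)}R_n\le c_1\epsilon_n^\gamma .
\]

(b) If $\dim H>m$ and $M\ge M_0(m,\beta,k)$, then, for all large $n$,
\[
\inf_{\tilde Y}\ \sup_{\mathcal P(\beta,k,M)}\ \frac1n\sum_{t=1}^nE|\tilde Y_t-Y_{mt}|^2\ge c_2\epsilon_n^\gamma,
\]
where the infimum is over all measurable functions of $X_1,\dots,X_n$. The constants $c_1,c_2>0$ depend only on $\beta$, $k$ and $M$.
\end{Theorem}

The inequality in Theorem~\ref{th:main}(b) uses only stationarity. Hence $\bar Y_{mt}$ has mean squared error $O(\epsilon_n^\gamma)$ at every single $t$ with $t/n$ bounded away from $0$ and $1$.

\section{Conclusion}\label{se:concl}

For ergodic, purely non-deterministic curves, dynamic FPC scores can be estimated under the same moment condition as static ones, and the tuning need not be adapted to the dependence. This does not extend to all ergodic processes. Under smoothness conditions, the behavior of $\kappa$ near its zeros determines the optimal rate.

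Two questions are not settled here. At a single prescribed time and with arbitrary $L$, we prove consistency for the averaged estimator $\bar Y_{mt}$, but not for $\hat Y_{mt}$ itself. Also, the tuning in Theorem~\ref{th:rate} uses $\beta$ and $k$, and we have not studied adaptation to them.

\appendix

\section{Consistency and its limits}\label{app:A}

In the appendices we write $\varphi=\varphi_m$, $\hat\varphi=\hat\varphi_m$, $\phi_\ell=\phi_{m\ell}$ and $\delta=\hat\varphi-\varphi$, so that $\|\delta\|\le2$. Convergence in measure refers to $P\times\Leb$. For a bounded function $g$, put $S_t(g)=\sum_{s=1}^n\ip{X_s}{g_{t-s}}$. Then $\hat Y_{mt}=S_t(W_L\hat\varphi)$. Since $\sum_{t\in\mathbb Z}S_t(g)e^{-\ii t\theta}=\ip{d_n(\theta)}{g(\theta)}$, Parseval's identity gives
\begin{equation}\label{e:pars}
\frac1n\sum_{t\in\mathbb Z}|S_t(g)|^2=|g|_{I_n}^2 .
\end{equation}
Moreover, Jensen's inequality and a change of variables give
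\begin{equation}\label{e:jensen}
|K_rg|_{I_n}^2\le|g|_{K_rI_n}^2 .
\end{equation}
Both relations hold for each sample, so $g$ may depend on the data.

\subsection{The spectral estimator}

Write $\nu(Z)=(E\|Z\|^2)^{1/2}$. A superscript indicates the process from which a quantity is computed.

\begin{lemma}\label{le:approx}
Let Assumption~R hold and let $\epsilon>0$. There are constants $J,c$ and a bounded, centered process $U_t=U_0\circ T^t$ with values in a finite-dimensional subspace, such that $\nu(X_0-U_0)\le\epsilon$ and
\[
C_h^U=0,\qquad E\|\hat C_h^U\|_\cS^2\le c/n\qquad\text{for all $n$ and all }|h|>2J .
\]
\end{lemma}

\begin{proof}
The map $Q_J=E[\,\cdot\mid\G_J]-E[\,\cdot\mid\G_{-J-1}]$ is an orthogonal projection in $L^2(\Omega;H)$. By forward and reverse martingale convergence, $\nu(X_0-Q_JX_0)\le\epsilon/2$ for some $J$. Choose a real random element $Z$ with finitely many values and $\nu(X_0-Z)\le\epsilon/2$, and put $U_0=Q_JZ$. Then $U_0$ is bounded, lies in the span of the values of $Z$, and $\nu(X_0-U_0)\le\epsilon$. Also, $U_t$ is $\G_{t+J}$-measurable and $E[U_t\mid\G_{t-J-1}]=0$.

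Fix $h>2J$ and let $V_t=U_{t+h}\otimes U_t$. As $U_t$ is $\G_{t+h-J-1}$-measurable, we have $E[V_t\mid\G_{t+h-J-1}]=0$. Thus $C_h^U=0$. Since $V_s$ is $\G_{s+h+J}$-measurable, it also follows that $E\ip{V_s}{V_t}_\cS=0$ for $t-s>2J$. Hence $E\|\hat C_h^U\|_\cS^2\le(4J+1)E\|U_0\|^4/n$. Negative $h$ are treated by taking adjoints.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:spec}]
We have $\|x\otimes x-y\otimes y\|_\cT\le\|x-y\|(\|x\|+\|y\|)$. By the Cauchy--Schwarz inequality and Parseval's identity, any two jointly stationary processes $U,U'$ therefore satisfy
\begin{equation}\label{e:stable}
E\int\|I_n^U-I_n^{U'}\|_\cT\le\nu(U_0-U_0')\,\{\nu(U_0)+\nu(U_0')\}\qquad\text{for all }n.
\end{equation}
A process $U$ from Lemma~\ref{le:approx} has a spectral density $\F^U$, which is a trigonometric polynomial and the uniform limit of $EI_n^U$. For two such processes, the right side of~\eqref{e:stable} thus bounds $\int\|\F^U-\F^{U'}\|_\cT$. As $\epsilon\to0$, the $\F^U$ consequently converge in this norm to some $\F\ge0$. Since $C_h^U\to C_h$, the limit is a spectral density of $(X_t)$. With $\epsilon'=\epsilon(2\nu(X_0)+\epsilon)$, we obtain
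\begin{equation}\label{e:close}
\int\|\F-\F^U\|_\cT\le\epsilon',\qquad\sup_nE\int\|I_n-I_n^U\|_\cT\le\epsilon' .
\end{equation}

Fix $U$. There are constants $\bar q_n=o(n)$ such that, with probability tending to one, $w(h/q)=0$ for all $|h|>\bar q_n$. On this event,
\[
2\pi\int\|W_qI_n^U-\F^U\|_\cS^2\le\sum_{|h|\le2J}\|w(h/q)\hat C_h^U-C_h^U\|_\cS^2+\|W\|_1^2\sum_{2J<|h|\le\bar q_n}\|\hat C_h^U\|_\cS^2 .
\]
The first sum tends to zero in probability, by the ergodic theorem and the continuity of $w$. The second has expectation $O(\bar q_n/n)$. Since $U$ is finite-dimensional, $\int\|W_qI_n^U-\F^U\|_\cT\to0$ in probability. This integral is at most $(\|W\|_1+1)\operatorname{ess\,sup}\|U_0\|^2$, so it also converges in mean. Finally, $W_q$ has norm at most $\|W\|_1$ on $L^1$, whatever the value of $q$. Hence~\eqref{e:close} gives
\[
\limsup_nE\int\|\hF-\F\|_\cT\le(\|W\|_1+1)\epsilon',
\]
and $\epsilon$ was arbitrary.
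\end{proof}

\subsection{The scores}

The next lemma allows a filter to be applied to the data from which it was estimated.

\begin{lemma}\label{le:transfer}
Let Assumption~R hold. Let $g_n$ be random functions with $\sup_\theta\|g_n(\theta)\|\le c$ for a constant $c$. If $E|g_n|_\F^2\to0$, then $E|g_n|_{I_n}^2\to0$.
\end{lemma}

\begin{proof}
Take $U$ as in Lemma~\ref{le:approx}. Since $I_n^U$ has rank at most one,
\[
E\int(\tr I_n^U)^2=E\int\|I_n^U\|_\cS^2=\frac1{2\pi}\sum_{|h|<n}E\|\hat C_h^U\|_\cS^2,
\]
which is bounded in $n$. By~\eqref{e:close}, with $\epsilon$ arbitrary, the sequence $(\tr I_n)$ is therefore uniformly integrable for $P\times\Leb$.

Fix $x>0$ and let $\Pi_\theta$ project onto the eigenvectors of $\F_\theta$ with eigenvalue greater than $x$. Splitting $g_n$ into $\Pi g_n$ and $(\mathrm{Id}-\Pi)g_n$ gives
\[
\ip{I_ng_n}{g_n}\le2\,\tr(I_n)\,\|\Pi g_n\|^2+2c^2\,\tr\big((\mathrm{Id}-\Pi)I_n\big).
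\]
The factor $\|\Pi g_n\|^2$ is bounded, and it tends to zero in measure because it is at most $\ip{\F g_n}{g_n}/x$. By uniform integrability, the first term tends to zero in $L^1(P\times\Leb)$. In the second term $\Pi$ is not random, and $\int\|EI_n-\F\|_\cT\to0$. Thus
\[
\limsup_nE|g_n|_{I_n}^2\le2c^2\int\sum_j\lambda_j1\{\lambda_j\le x\}.
\]
The right side tends to zero with $x$, by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
\emph{Step 1: the eigenvectors.} By Theorem~\ref{th:spec}, $\|\hF-\F\|_\cL\to0$ in measure. Lemma~\ref{le:pert} in Appendix~\ref{app:C} and Assumption~I show that $\ip{\F\delta}\delta\to0$ in measure, both on $\{\lambda_m>0\}$ and on $\{\lambda_m=0\}$. As $\ip{\F\delta}\delta\le4\tr\F$, we get $E|\delta|_\F^2\to0$.

\emph{Step 2: the window.} The function $\omega(x)=\int\|\F_{\theta-x}-\F_\theta\|_\cT$ is bounded and tends to zero as $x\to0$. We have $|\delta(\cdot+x)|_\F^2\le|\delta|_\F^2+4\omega(x)$. By Minkowski's inequality,
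\[
|W_L\hat\varphi-\varphi|_\F\le\|W\|_1|\delta|_\F+2\int_{\mathbb R}|W(u)|\,\omega(u/L)^{1/2}du+|W_L\varphi-\varphi|_\F .
\]
The last two terms are bounded, non-random functions of $L$, and they vanish as $L\to\infty$ by dominated convergence. Hence $E|W_L\hat\varphi-\varphi|_\F^2\to0$. Since $\|W_L\hat\varphi-\varphi\|\le\|W\|_1+1$, Lemma~\ref{le:transfer} and~\eqref{e:pars} yield
\[
\frac1n\sum_{t=1}^nE|\hat Y_{mt}-S_t(\varphi)|^2\le E|W_L\hat\varphi-\varphi|_{I_n}^2\to0 .
\]

\emph{Step 3: the ends of the sample.} Fix an integer $r$ and let $g=K_r\varphi$. Then $S_t(g)=Y_t(g)$ for all but at most $2r$ values of $t\in\{1,\dots,n\}$, and the remaining differences have bounded second moments. Furthermore, $E|\varphi-g|_{I_n}^2=|\varphi-g|_{K_n\F}^2\to|\varphi-g|_\F^2$. By~\eqref{e:iso}, \eqref{e:pars} and the triangle inequality,
\[
\limsup_n\frac1n\sum_{t=1}^nE|S_t(\varphi)-Y_{mt}|^2\le4|\varphi-K_r\varphi|_\F^2 .
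\]
Letting $r\to\infty$ proves (a).

For (b), note that $X_t$ occupies each position $s=1,\dots,N$ in exactly one of the $N$ stretches. By strict stationarity, the error from that stretch has the law of $\hat Y_{ms}-Y_{ms}$ for sample size $N$. Convexity of the square gives $E|\bar Y_{mt}-Y_{mt}|^2\le R_N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:sharp}]
Let $D_Lg=\sum_{|\ell|\le L}g_\ell e^{\ii\ell\theta}$, so that $\hat Y_{mt}^\sharp=S_t(D_L\hat\varphi)$. Now $\kappa>0$ almost everywhere, so $\delta\to0$ in measure by Lemma~\ref{le:pert}. Hence $E\int\|\delta\|^4\to0$ and $x_n:=E\sum_\ell\|\delta_\ell\|^2\to0$. For non-random $L$ and $L<t\le n-L$, the Cauchy--Schwarz inequality gives
\[
E|\hat Y_{mt}^\sharp-Y_{mt}|\le\{(2L+1)x_n\}^{1/2}\nu(X_0)+|\varphi-D_L\varphi|_\F .
\]
Since $\F$ is bounded, this tends to zero if $L\to\infty$ and $Lx_n\to0$. This proves (a).

For (b), put $g_n=D_L\delta+(D_L\varphi-\varphi)$. By M.~Riesz's theorem, which holds for Hilbert-space-valued functions, the $D_L$ are uniformly bounded on $L^4$ and converge strongly to the identity. So $E\int\|g_n\|^4\to0$. Proposition~\ref{pr:quad} and the boundedness of $\F$ give $\sup_{n,\theta}E\|I_n(\theta)\|_\cL^2<\infty$. By the Cauchy--Schwarz inequality, $E|g_n|_{I_n}^2\to0$. This replaces Step~2 above, and the rest is unchanged.
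\end{proof}

\subsection{Proof of Theorem~\ref{th:erg}}

(a) For fixed $q$, the mean ergodic theorem in the space of trace-class operators gives $E\int\|K_qI_n-K_q\F\|_\cT\to0$. Also $\int\|K_q\F-\F\|_\cT\to0$ as $q\to\infty$. Hence $E\int\|\hF-\F\|_\cT\to0$ if $q\to\infty$ slowly enough, and Step~1 above gives $E|\delta|_\F^2\to0$. By~\eqref{e:jensen},
\[
E|K_q\delta|_{I_n}^2\le E|\delta|_{\hF}^2\le E|\delta|_\F^2+4E\int\|\hF-\F\|_\cT\to0 .
\]
In addition, $E|K_q\varphi-\varphi|_{I_n}^2=|K_q\varphi-\varphi|_{K_n\F}^2\to0$. Step~3 does not use Assumption~R, and completes the proof.

\medskip
(b) Choose real orthonormal $e_1,e_2$ with $v=(e_1+e_2)/\sqrt2$. We consider processes $X_t=2\xi_te_1+\zeta_te_2$ with $\xi_t,\zeta_t\in\{-1,1\}$. Let $\mathcal M$ be the set of stationary laws of $(\xi_t,\zeta_t)_{t\in\mathbb Z}$ that are invariant under each of the maps $\xi\mapsto-\xi$ and $\zeta\mapsto-\zeta$, and that satisfy $E\xi_0\xi_h=E\zeta_0\zeta_h=0$ for $h\ne0$. With the weak topology, $\mathcal M$ is a non-empty compact metrizable space. Under each $\mu\in\mathcal M$, the process is a white noise with $2\pi\F_\theta=\mathrm{diag}(4,1)$. Thus $\kappa$ is a positive constant and $Y_{1t}=2\xi_t$. For any stationary law $\mu$, put
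\[
r_n(\mu)=E_\mu\min(1,|\tilde Y_{nt_n}-2\xi_{t_n}|).
\]
The sample takes finitely many values, so $r_n$ is affine and weakly continuous. We must find an ergodic $\mu\in\mathcal M$ with $r_n(\mu)\not\to0$.

\emph{The ergodic laws form a dense $G_\delta$ in $\mathcal M$.} They are the extreme points of the compact convex metrizable set of all stationary laws, so they form a $G_\delta$. Given $\mu\in\mathcal M$, concatenate independent blocks distributed as $(\xi_t,\zeta_t)_{t=1}^N$ under $\mu$, and shift by an independent uniform element of $\{0,\dots,N-1\}$. The resulting law belongs to $\mathcal M$. It is ergodic, being a factor of a tower of constant height over a Bernoulli shift. It converges to $\mu$ as $N\to\infty$, because $j$ given consecutive times lie in one block with probability at least $1-j/N$.

\emph{Regular processes close to $\mu$.} For $\sigma=\pm1$, modify the construction by following each block $(\xi_t,\zeta_t)_{t=1}^N$ with the copy $(\sigma\xi_t,-\sigma\zeta_t)_{t=1}^N$, and by shifting uniformly over $2N$ positions. Call the law $\mu_N^\sigma$. The underlying system is again ergodic. If $\G_t$ is generated by the shift and by $(X_s\colon s\le t)$, then $E[X_0\mid\G_{-2N}]=0$. So Assumption~R holds. The only non-zero autocovariances at non-zero lags are $C_{\pm N}=\mathrm{diag}(2\sigma,-\sigma/2)$, whence
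\[
2\pi\F_\theta=\mathrm{diag}(4+4\sigma\cos N\theta,\ 1-\sigma\cos N\theta).
\]
Assumption~I holds as well. In the mixture $\bar\mu_N=(\mu_N^++\mu_N^-)/2$ these autocovariances cancel, so $\bar\mu_N\in\mathcal M$. By sign invariance, the copied blocks have the same law as the original ones. Therefore $\bar\mu_N\to\mu$.

Under $\mu_N^+$, we have $\varphi_1(\theta)=e_2$ if $\cos N\theta<-3/5$, and $\varphi_1(\theta)=e_1$ if $\cos N\theta>-3/5$. With $\chi_j$ the Fourier coefficients of $1\{\cos\theta<-3/5\}$, this gives
\[
Y_{10}-2\xi_0=\sum_j\chi_j(\zeta_{-jN}-2\xi_{-jN}).
\]
By~\eqref{e:iso}, this variable has positive variance. The sequence $(\xi_{jN},\zeta_{jN})_j$ consists of independent uniform elements of $\{-1,1\}^2$, each followed by its copy with the second sign reversed, and started at a uniformly chosen parity. Its law depends on neither $\mu$ nor $N$. Hence $c:=E_{\mu_N^+}\min(1,|Y_{10}-2\xi_0|)$ is a positive absolute constant.

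\emph{The category argument.} By hypothesis, the estimator is consistent under $\mu_N^+$. Stationarity and the triangle inequality give $r_n(\mu_N^+)\to c$, and so $\liminf_nr_n(\bar\mu_N)\ge c/2$. For each $j$, the open set
\[
O_j=\{\mu\in\mathcal M\colon r_n(\mu)>c/3\text{ for some }n\ge j\}
\]
thus contains all the laws $\bar\mu_N$, and is dense. By Baire's theorem, $\bigcap_jO_j$ contains an ergodic law $\mu$. For this law, $\limsup_nr_n(\mu)\ge c/3$.\qed

\section{Rates of convergence}\label{app:B}

Here $n\ge2$, $\beta'=\min(\beta,1)$, and $\lesssim$ hides constants depending only on $\beta$, $k$ and $M$. The window is trapezoidal. We use the classical bounds~\cite[Chapter~III]{Zy}
\begin{equation}\label{e:jackson}
\sup_\theta\|W_rg-g\|\lesssim r^{-\beta},\qquad\sup_\theta\|K_ng-g\|\lesssim n^{-\beta'}\log n
\end{equation}
for integer $r\ge1$ and $g$ of bounded $\beta$-H\"older norm in the sense of (C1). They extend to vector- and operator-valued $g$ by applying linear functionals. Condition (C3) implies
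\begin{equation}\label{e:margin}
\int\min(1,x^2/\kappa^2)\lesssim x^\gamma,\qquad x>0 .
\end{equation}
This is clear for $k=0$. For $k\ge1$, the left side equals $\int_0^1\Leb\{\kappa<x/\sqrt s\}\,ds\le2Mx^\gamma$.

\begin{lemma}\label{le:tail}
Let $\Gamma(j)=\sum_{|\ell|>j}\|\phi_\ell\|^2$ and
\[
B_n=\frac1n\sum_{t\in\mathbb Z}E\big|S_t(\varphi)-Y_{mt}1\{1\le t\le n\}\big|^2 .
\]
Uniformly over $\mathcal P(\beta,k,M)$, we have $\Gamma(\lceil n\epsilon_n^\gamma\rceil)\lesssim\epsilon_n^\gamma$ and $B_n=o(\epsilon_n^\gamma)$.
\end{lemma}

\begin{proof}
We first show that $\Gamma(j)\lesssim(1+j)^{-\rho}$, where $\rho=2\beta$ if $k=0$ and $\rho=\gamma\beta'$ if $k\ge1$.

Let $k\ge1$. By Lemma~\ref{le:pert}, (C1) and~\eqref{e:margin},
\[
2\pi\sum_\ell|e^{\ii\ell x}-1|^2\|\phi_\ell\|^2=\int\|\varphi(\theta+x)-\varphi(\theta)\|^2\lesssim|x|^{\gamma\beta'} .
\]
For $|\ell|\ge j\ge1$, the mean of $|e^{\ii\ell x}-1|^2$ over $x\in[0,2/j]$ is at least one. Averaging over this interval proves the claim.

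Let $k=0$. The eigenvalue gap lies in $[1/M,M]$, so $\ip\varphi v\ge M^{-2}$. Around each $\theta_0$ there is an interval, of length depending only on $\beta$ and $M$, on which $\|\F_\theta-\F_{\theta_0}\|_\cL\le1/(4M)$. On this interval, the circle with center $\lambda_m(\theta_0)$ and radius $1/(2M)$ encloses only the eigenvalue $\lambda_m(\theta)$, and stays at distance at least $1/(4M)$ from the spectrum of $\F_\theta$. Hence
\[
P_\theta:=\varphi(\theta)\otimes\varphi(\theta)=\frac1{2\pi\ii}\oint(z-\F_\theta)^{-1}dz .
\]
The resolvent is bounded by $4M$ on the circle. By the resolvent identity and (C1), its $\beta$-H\"older norm in $\theta$ is bounded too. The same then holds for $P_\theta$, and for $\varphi(\theta)=P_\theta v/\|P_\theta v\|$, because $\|P_\theta v\|\ge M^{-2}$. Now~\eqref{e:jackson} gives $\Gamma(2j)\le\sup_\theta\|W_j\varphi-\varphi\|^2\lesssim j^{-2\beta}$, as claimed.

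If $k=0$, then $(n\epsilon_n^2)^{-2\beta}=\epsilon_n^2$. If $k\ge1$, then $n\epsilon_n^\gamma\ge n^{(\beta+1)/(2\beta+1)}$ and $(\beta+1)\beta'\ge\beta$. In both cases the first assertion follows.

The $t$-th difference in $B_n$ is, up to sign, the sum of $\ip{X_s}{\phi_{t-s}}$ over those $s$ for which exactly one of $s,t$ lies in $\{1,\dots,n\}$. By~\eqref{e:iso}, its second moment is at most $2\pi M$ times the corresponding sum of $\|\phi_{t-s}\|^2$. There are $2\min(|\ell|,n)$ such pairs with $t-s=\ell$. Therefore
\[
B_n\le\frac{4\pi M}n\sum_\ell\min(|\ell|,n)\|\phi_\ell\|^2=\frac{4\pi M}n\sum_{j=0}^{n-1}\Gamma(j)\lesssim n^{-\min(\rho,1)}\log n .
\]
It remains to note that $\min(\rho,1)>\gamma\beta/(2\beta+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rate}(a)]
By~\eqref{e:pars},
\begin{equation}\label{e:three}
R_n\le3E|W_L\delta|_{I_n}^2+3|W_L\varphi-\varphi|_{K_n\F}^2+3B_n .
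\end{equation}
We have $|W_L\varphi-\varphi|_{K_n\F}^2\le2\pi M\,\Gamma(L)$. So the last two terms are $O(\epsilon_n^\gamma)$ by Lemma~\ref{le:tail}.

Apply (C2) with $a_{st}=(2\pi n)^{-1}(1-|s-t|/r)_+e^{-\ii(s-t)\theta}$ for $1\le s,t\le n$. For every integer $r\ge1$, this gives
\begin{equation}\label{e:var}
\sup_\theta E\|K_rI_n(\theta)-EK_rI_n(\theta)\|_\cL^2\lesssim r/n .
\end{equation}
The bias $E\hF-\F=W_q(K_n\F-\F)+(W_q\F-\F)$ is uniformly $O(\epsilon_n)$ by~\eqref{e:jackson}. Since $W_q=2K_{2q}-K_q$ and $q/n\lesssim\epsilon_n^2$, it follows that $\sup_\theta E\|\hF_\theta-\F_\theta\|_\cL^2\lesssim\epsilon_n^2$. Lemma~\ref{le:pert} and~\eqref{e:margin} then yield
\[
E\int\|\delta\|^2\lesssim\int\min(1,\epsilon_n^2/\kappa^2)\lesssim\epsilon_n^\gamma .
\]
Finally, let $r\in\{L,2L\}$ and $G=K_rI_n$. As $\|EG\|_\cL\le M$ and $\|\delta\|\le2$,
\[
\ip{G\delta}\delta\le M\|\delta\|^2+2\|G-EG\|_\cL\|\delta\|\le(M+1)\|\delta\|^2+\|G-EG\|_\cL^2 .
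\]
With~\eqref{e:jensen} and~\eqref{e:var}, this gives $E|K_r\delta|_{I_n}^2\lesssim\epsilon_n^\gamma+L/n\lesssim\epsilon_n^\gamma$. Since $W_L=2K_{2L}-K_L$, the first term in~\eqref{e:three} is $O(\epsilon_n^\gamma)$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rate}(b)]
We adapt Assouad's method~\cite[Chapter~2]{Ts} to a target that depends on the data as well as on the law.

\emph{Step 1: the processes.} Choose real orthonormal $e_1,\dots,e_{m+1}$ with $v=(e_1+e_2)/\sqrt2$. Fix a smooth $\chi\colon\mathbb R\to[0,1]$ that is supported in $(-1/2,1/2)$ and equals one on $[-1/4,1/4]$. Let $\Delta=n^{-1/(2\beta+1)}$ and $\eta=c_0\Delta^\beta=c_0\epsilon_n$, where the absolute constant $c_0\in(0,1]$ is chosen below. For integers $|j|\le1/\Delta$, put $\theta_j=\pi/2+j\Delta$ and $A_j=\{\theta\colon||\theta|-\theta_j|<\Delta/2\}$. These sets are disjoint and bounded away from $0$ and $\pm\pi$. For $\tau=(\tau_j)$ with $\tau_j\in\{0,1\}$, let
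\[
a(\theta)=\cos^k\theta,\qquad b_\tau(\theta)=\eta\sum_j\tau_j\,\chi\Big(\frac{|\theta|-\theta_j}\Delta\Big),
\]
with $a=1$ if $k=0$. Let $P_\tau$ be the law of the Gaussian process whose coordinates along $e_1,e_2$ have spectral density matrix
\[
\frac1{2\pi}\begin{pmatrix}1+a/4&b_\tau/4\\ b_\tau/4&1-a/4\end{pmatrix},
\]
and whose coordinates along $e_3,\dots,e_{m+1}$ are independent white noises with variances $3,\dots,m+1$. The matrix is real and even in $\theta$, so the process is real. Its eigenvalues, multiplied by $2\pi$, are $1\pm(a^2+b_\tau^2)^{1/2}/4\in[1/2,3/2]$. With $\psi_\tau=\arg(a+\ii b_\tau)\in[0,\pi]$, the $m$-th eigenvector is
\[
\varphi^\tau=\cos(\psi_\tau/2)\,e_1+\sin(\psi_\tau/2)\,e_2 .
\]
Thus $\ip{\varphi^\tau}v\ge1/\sqrt2$ and $\kappa\ge|\cos\theta|^k/(4\sqrt2\pi)$, which gives (C3) for large $M$. Condition (C1) holds because $\eta\le\Delta^\beta$. A quadratic form with matrix $A$ in a centered Gaussian vector with covariance $\Sigma$ has variance at most $2\|\Sigma\|_\cL^2\|A\|_\cS^2$. Applying this to each of the $(m+1)^2$ entries gives (C2). Hence all $P_\tau$ belong to $\mathcal P(\beta,k,M)$ if $M\ge M_0(m,\beta,k)$.

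\emph{Step 2: neighboring laws are close.} Let $\tau$ and $\tau'$ differ in one coordinate. Let $\Sigma,\Sigma'$ be the covariance matrices of the $2n$ sample coordinates along $e_1,e_2$. Their spectra lie in $[1/2,3/2]$. So the Kullback--Leibler divergence between the two laws of the sample is at most an absolute constant times
\[
\|\Sigma-\Sigma'\|_\cS^2\le n\sum_h\|C_h^\tau-C_h^{\tau'}\|_\cS^2=2\pi n\int\|\F^\tau-\F^{\tau'}\|_\cS^2\le n\eta^2\Delta=c_0^2 .
\]
By Pinsker's inequality, we can fix $c_0$ so that their total variation distance is at most $1/12$. Let $p,p'$ be the two densities and let $Q$ be a non-negative quadratic form in the sample. Then $E_\tau Q^2\le3(E_\tau Q)^2$. As $E_\tau(1-p'/p)_+^2\le1/12$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{e:overlap}
E_\tau\big[Q\min(1,p'/p)\big]\ge E_\tau Q-(E_\tau Q^2/12)^{1/2}\ge\tfrac12E_\tau Q .
\end{equation}

\emph{Step 3: the loss splits over frequency bands.} Given an estimator, put $\tilde Y_t=0$ for $t\notin\{1,\dots,n\}$ and $\tilde y(\theta)=\sum_t\tilde Y_te^{-\ii t\theta}$. On $A_j$, the function $\varphi^\tau$ depends only on $\tau_j$. By Parseval's identity,
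\[
\frac1n\sum_{t\in\mathbb Z}|\tilde Y_t-S_t(\varphi^\tau)|^2\ge\sum_j\Lambda_j(\tau_j),\qquad
\Lambda_j(\tau_j)=\frac1{2\pi n}\int_{A_j}|\tilde y-\ip{d_n}{\varphi^\tau}|^2d\theta .
\]
Let $z=\varphi^{\mathbf1}-\varphi^{\mathbf0}$, where $\mathbf1$ and $\mathbf0$ are the constant vectors. This function vanishes outside $\bigcup_jA_j$. For every sample,
\[
\Lambda_j(0)+\Lambda_j(1)\ge\tfrac12Q_j,\qquad Q_j=\int_{A_j}\ip{I_nz}z\,d\theta .
\]
Here $Q_j$ is a non-negative quadratic form. Since $E_\tau I_n=K_n\F^\tau$, it satisfies $E_\tau Q_j\ge(4\pi)^{-1}\int_{A_j}\|z\|^2d\theta$. If $\tau,\tau'$ differ only in that $\tau_j=0$ and $\tau'_j=1$, then~\eqref{e:overlap} gives
\[
E_\tau\Lambda_j(0)+E_{\tau'}\Lambda_j(1)\ge\tfrac12E_\tau\big[Q_j\min(1,p'/p)\big]\ge\frac1{16\pi}\int_{A_j}\|z\|^2d\theta .
\]
Average over $\tau$ and sum over $j$. Using $|x+y|^2\ge|x|^2/2-|y|^2$ to pass from $S_t(\varphi^\tau)$ to $Y_{mt}$, we obtain
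\begin{equation}\label{e:low}
\max_\tau\frac1n\sum_{t=1}^nE_\tau|\tilde Y_t-Y_{mt}|^2\ge\frac1{64\pi}\int\|z\|^2-\max_\tau B_n .
\end{equation}

\emph{Step 4: the size of $z$.} Where $a\ne0$, we have $|\psi_{\mathbf1}-\psi_{\mathbf0}|=\arctan(b_{\mathbf1}/|a|)$. Hence
\[
\|z\|=2\sin\big(|\psi_{\mathbf1}-\psi_{\mathbf0}|/4\big)\gtrsim\min(1,b_{\mathbf1}/|a|).
\]
For every $x\le1$, the set $\{b_{\mathbf1}=\eta\}$ fills at least a third of $[\pi/2-x,\pi/2+x]$. If $k=0$, take $x=1$ to get $\int\|z\|^2\gtrsim\eta^2$. If $k\ge1$, take $x=\eta^{1/k}$. Then $|a|\le\eta$ on this interval, and $\int\|z\|^2\gtrsim\eta^{1/k}$. In both cases $\int\|z\|^2\gtrsim\epsilon_n^\gamma$. By Lemma~\ref{le:tail}, the last term in~\eqref{e:low} is $o(\epsilon_n^\gamma)$, and the proof is complete.
\end{proof}

\section{Technical results}\label{app:C}

The following is a standard perturbation bound of Davis--Kahan type, in which we keep track of the phase.

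\begin{lemma}\label{le:pert}
Fix $\theta$. Let $G$ be compact and self-adjoint, and let $y$ be a unit eigenvector for its $m$-th largest eigenvalue, with $\ip yv\in[0,\infty)$. Put $x=\|G-\F_\theta\|_\cL$. If $\kappa(\theta)>0$, then $\|y-\varphi(\theta)\|\le8x/\kappa(\theta)$. If $\lambda_m(\theta)=0$, then $\ip{\F_\theta(y-\varphi(\theta))}{y-\varphi(\theta)}\le2x$.
\end{lemma}

\begin{proof}
We omit $\theta$. By Weyl's inequality, the $m$-th eigenvalues of $G$ and $\F$ differ by at most $x$. Hence $\|(\F-\lambda_m)y\|\le2x$. If $\lambda_m=0$, then $\F\varphi=0$, and the second claim follows.

For the first, let $a=\ip\varphi v\in(0,1]$, so that the eigenvalue gap is $\kappa/a$. Write $y=z\varphi+r$ with $z\in\mathbb C$ and $r\perp\varphi$. Then $(\kappa/a)\|r\|\le\|(\F-\lambda_m)r\|\le2x$. The number $s=\ip yv/a$ is non-negative and satisfies $|z-s|\le\|r\|/a$. Thus $|z-|z||\le2|z-s|\le2\|r\|/a$. Also $1-|z|\le1-|z|^2=\|r\|^2\le\|r\|$. Altogether,
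\[
\|y-\varphi\|\le\|r\|+|z-1|\le4\|r\|/a\le8x/\kappa .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:id}]
(a) By~\eqref{e:iso}, the scores given by two choices $\varphi,\varphi'$ differ by a variable with second moment $\int\lambda_m\|\varphi-\varphi'\|^2$. This vanishes under Assumption~I. If the assumption fails, there is a set of positive measure on which $\lambda_m>0$ and the eigenspace contains a unit vector orthogonal to $v$. Both this vector and its negative are permitted, and they give different scores.

(b) For fixed $\theta$, the power series $s\mapsto\sum_js^j\ip{\varphi(\theta)}{e_j}$ converges in the unit disc and is not identically zero. It therefore has finitely many zeros in each interval $[0,1-\epsilon]$. Suppose that uncountably many $s$ were exceptional. Then, for some $\epsilon>0$, there would be infinitely many distinct $s_i\le1-\epsilon$, each of which is a zero for a set of frequencies of measure at least $\epsilon$. Some $\theta\in[-\pi,\pi]$ would belong to infinitely many of these sets, a contradiction.
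\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:quad}]
Let $\G_i=\sigma(\varepsilon_j\colon j\le i)$ and $\mathcal P_i=E[\,\cdot\mid\G_i]-E[\,\cdot\mid\G_{i-1}]$. Below, $c$ denotes absolute constants. We have $X_t=\sum_{j\ge0}\mathcal P_{t-j}X_t$ and $\mathcal P_iX_t=E[X_t-X_t^{[i]}\mid\G_i]$, so the $j$-th term has $L^4$ norm at most $\vartheta_j$. Burkholder's inequality in $H$, applied for each $j$, gives
\[
\Big(E\Big\|\sum_tx_tX_t\Big\|^4\Big)^{1/4}\le c\,\Theta\Big(\sum_t|x_t|^2\Big)^{1/2}
\]
for scalars $x_t$. The same holds for $(X_t^{[i]})$. Let $A=\sum_{s,t}a_{st}X_s\otimes X_t$, and define $A^{[i]}$ from $(X_t^{[i]})$ in the same way. Then
\[
A-A^{[i]}=\sum_s(X_s-X_s^{[i]})\otimes\sum_t\bar a_{st}X_t+\sum_t\Big(\sum_sa_{st}X_s^{[i]}\Big)\otimes(X_t-X_t^{[i]}).
\]
Let $r_s$ be the sum of the Euclidean norms of row $s$ and column $s$ of the array. By the Cauchy--Schwarz inequality, $(E\|A-A^{[i]}\|_\cS^2)^{1/2}\le c\,\Theta\sum_s\vartheta_{s-i}r_s$. Young's convolution inequality now yields
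\[
E\|A-EA\|_\cS^2=\sum_iE\|\mathcal P_iA\|_\cS^2\le\sum_iE\|A-A^{[i]}\|_\cS^2\le c\,\Theta^4\sum_{s,t}|a_{st}|^2 .
\]
Finally, let $X_j^{(j)}$ be obtained from $X_j$ by replacing $\varepsilon_0,\varepsilon_{-1},\dots$ with fresh independent copies. The pairs $(X_j,X_j^{(j)})$ and $(X_j^{[0]},X_j^{(j)})$ have the same law, so $\vartheta_j\le2(E\|X_j-X_j^{(j)}\|^4)^{1/4}$. For an $L^4$-$m$-approximable process, the right side is summable by definition.
\end{proof}

\end{document}
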